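\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Random rules of priority in zero-sum stochastic differential games:\\
a short proof by backward induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez-Hern\'andez and S\^{\i}rbu studied a stochastic differential game in which, at every point of a time grid, a coin decides which player sees the move of the other. They showed that the values converge to the solution of an Isaacs-type equation whose Hamiltonian is a convex combination of the lower and upper ones. We give a short proof. The game on a fixed grid is solved exactly by backward induction, and one test-function computation identifies the limit. The same computation covers priorities fixed in advance. No differentiability of the diffusion coefficient is needed.
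\end{abstract}

\noindent{\bf Keywords:} stochastic games, rules of priority, backward induction, Markov strategies, viscosity solutions.

\noindent{\bf Mathematics Subject Classification (2020):} 91A05, 91A15, 49L20, 49L25.

\section{Introduction}
Two players steer the diffusion
\begin{equation}\label{sde}
dX_t=b(t,X_t,u_t,v_t)\,dt+\sigma(t,X_t,u_t,v_t)\,dW_t,\qquad X_s=x\in\R^d.
\end{equation}
Player $u$ maximizes $\E[g(X_T)]$ and player $v$ minimizes it. With
\[
L(t,x,u,v,z,M)\triangleq b(t,x,u,v)\cdot z+\tfrac12\Tr\big(\sigma\sigma^T(t,x,u,v)M\big),
\]
the Hamiltonian is $H^-\triangleq\max_u\min_vL$ if $v$ may react to the current action of $u$, and $H^+\triangleq\min_v\max_uL$ in the opposite case. Without the Isaacs condition these differ. Each weight $p:[0,T]\times\R^d\to[0,1]$ then gives an intermediate Hamiltonian $H^p\triangleq pH^-+(1-p)H^+$ and an equation
\begin{equation}\label{pde}
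\left\{\begin{array}{ll}
-w_t-H^p(t,x,w_x,w_{xx})=0&\text{on }[0,T)\times\R^d,\\
w(T,\cdot)=g&\text{on }\R^d.
\end{array}\right.
\end{equation}

For deterministic dynamics and constant $p$, Kaise and Sheu \cite{KS} obtained the solution of \eqref{pde} from a product formula. Hern\'andez-Hern\'andez and S\^{\i}rbu \cite{HS} found a game behind the general equation.

\medskip
\noindent{\bf The rules of the game:}
\begin{enumerate}
\item Actions are chosen at the points of a time grid and held constant in between.
\item At a grid point $t$, a coin shows heads with probability $p(t,X_t)$.
\item On heads, $u$ moves first and $v$ answers. On tails, $v$ moves first and $u$ answers.
\end{enumerate}
The main theorem of \cite{HS} says that the values of this game converge to the solution of \eqref{pde} as the mesh vanishes. A companion theorem replaces the coins by a deterministic schedule when $p$ depends on time only.

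The proofs in \cite{HS} use the asymptotic Perron method of \cite{S}. For each of the two games, classes of asymptotic semi-solutions are defined through concatenated strategies and shown to be closed under minima or maxima. Their envelopes are then treated by a countable selection, a Dini argument and a local bump construction. Comparison is obtained with the help of a theorem on square roots of matrix-valued functions.

The purpose of this note is to prove both theorems at once, without any of these steps. We solve the game on a fixed grid and pass to the limit in the resulting recursion. That the grid game has a value is remarked in \cite{HS}, where a proof is expected to be long. It takes a paragraph, because all functions in the recursion are continuous. A deterministic schedule only adds a function of time to the test function. Apart from basic facts on stochastic differential equations, we quote one result: the comparison theorem on bounded domains in \cite{CIL}, whose structure condition is also the basis of uniqueness in \cite{HS}.

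The tools are classical, and our contribution is the way they shorten this proof. The recursion goes back to Shapley \cite{Sh} and, for differential games, to Fleming \cite{F}. Vanishing-mesh limits of such recursions appear in \cite{FS} and, for mixed strategies without the Isaacs condition, in \cite{BLQ} and \cite{So}, which are the closest works in outline. Those papers use equicontinuity estimates. We avoid them by using the relaxed limits of Barles and Perthame \cite{BP} in the manner of Barles and Souganidis \cite{BS}; the kinship between that method and the Perron scheme is already noted in \cite{HS}. The correction in time is a perturbed test function in the sense of Evans \cite{E}, of the kind used by Barles \cite{B} for Hamiltonians that converge weakly in time. The estimate on $\sqrt p$ is Glaeser's inequality \cite{G}. Discrete-time games with random priority are also studied in \cite{HR}.

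\subsection{One-period games with random rules}
For a continuous function $f$ on a product $U\times V$ of compact metric spaces, write
\[
f^-\triangleq\max_u\min_vf(u,v),\qquad f^+\triangleq\min_v\max_uf(u,v).
\]
Each player can guarantee $f^-$ when $v$ answers, and $f^+$ when $u$ answers. So, as observed in \cite{HS}, if $v$ answers with probability $q$, the value is $qf^-+(1-q)f^+$. We will iterate this formula, using repeatedly that, for a constant $c$,
\begin{equation}\label{mono}
f_1\le f_2+c\quad\Longrightarrow\quad f_1^\pm\le f_2^\pm+c.
\end{equation}

\section{Set-up and main results}
The model is that of \cite{HS}. The action sets $U$ and $V$ are compact metric spaces.

\medskip
\noindent{\bf Assumptions on the state system:} $b$ and $\sigma$ are continuous on $[0,T]\times\R^d\times U\times V$, with values in $\R^d$ and $\R^{d\times d'}$. They are locally Lipschitz in $x$, uniformly in $(t,u,v)$, and $|b|+|\sigma|\le C(1+|x|)$.

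\medskip
\noindent{\bf Assumption on the pay-off:} $g$ belongs to the space $C_b(\R^d)$ of bounded continuous functions.

\medskip
The probability space carries a $d'$-dimensional Brownian motion $W$ with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. It also carries i.i.d.\ variables $\eta_1,\eta_2,\dots$, uniform on $(0,1)$ and independent of $\mathcal F_T$. For a grid $\Delta:s=t_0<\dots<t_n=T$, put $h_k\triangleq t_k-t_{k-1}$ and $\|\Delta\|\triangleq\max_kh_k$. One definition covers both games.

\begin{Definition}[Rules and strategies]
A \emph{rule} on $\Delta$ is a sequence $q=(q_k)_{k=1}^n$ of continuous functions $\R^d\to[0,1]$.

A \emph{full strategy} for $u$ is a sequence $\mathbf u=(a_k,\alpha_k)_{k=1}^n$ of $U$-valued Borel maps. The arguments of $a_k$ are the path $X|_{[s,t_{k-1}]}$ and the earlier actions $v_1,\dots,v_{k-1}$ of the opponent, and $\alpha_k$ has the additional argument $v_k$. The strategy is \emph{Markov} if $a_k$ depends only on $X_{t_{k-1}}$, and $\alpha_k$ only on $(X_{t_{k-1}},v_k)$. Strategies $\mathbf v=(c_k,\beta_k)_{k=1}^n$ for $v$ are defined symmetrically. We write $\mathcal A,\mathcal B$ for the full strategies of $u,v$, and $\mathcal A_M,\mathcal B_M$ for the Markov ones.
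\end{Definition}

Omitting the dependence on the past, the actions used on $[t_{k-1},t_k)$ are
\[
(u_k,v_k)=\begin{cases}
(a_k,\beta_k(a_k))&\text{if }\eta_k\le q_k(X_{t_{k-1}}),\\
(\alpha_k(c_k),c_k)&\text{otherwise.}
\end{cases}
\]
Solving \eqref{sde} interval by interval gives a unique strong solution, and we put $J(\mathbf u,\mathbf v)\triangleq\E[g(X_T)]$. The value functions, which depend on $(s,x;\Delta,q)$, are
\begin{equation}\label{values}
V_M^-\triangleq\sup_{\mathcal A_M}\inf_{\mathcal B}J\ \le\
V^-\triangleq\sup_{\mathcal A}\inf_{\mathcal B}J\ \le\
V^+\triangleq\inf_{\mathcal B}\sup_{\mathcal A}J\ \le\
V_M^+\triangleq\inf_{\mathcal B_M}\sup_{\mathcal A}J.
\end{equation}
Lemma \ref{value} will show that all four are equal.

\subsection{Deterministic rules of priority}
A sequence of marks $\xi_k\in\{0,1\}$ is the rule $q_k\equiv\xi_k$, for which the coins play no role. Let $p:[0,T]\to[0,1]$ be continuous. Marked grids $(\Delta^{m,s},\xi^{m,s})$ on $[s,T]$, $m\ge1$, have \emph{uniform asymptotic density} $p$ if the following holds. For each $\varepsilon>0$ there is $m_0$ such that, for all $m\ge m_0$ and all $s$, the grid $\Delta^{m,s}$ has a sub-grid $s=r_0<\dots<r_I=T$ with
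\begin{equation}\label{density}
r_i-r_{i-1}\le\varepsilon,\qquad
\Big|\frac1{r_i-r_{i-1}}\sum_{k:\,r_{i-1}<t_k\le r_i}h_k\xi_k-p(r_{i-1})\Big|\le\varepsilon,\qquad i=1,\dots,I.
\end{equation}

\begin{Theorem}\label{det}
Let $(\Delta^{m,s},\xi^{m,s})$ have uniform asymptotic density $p$. Then \eqref{pde} has a unique bounded continuous viscosity solution $v^p$, and $V_M^\pm(s,x;\Delta^{m,s},\xi^{m,s})\to v^p(s,x)$ as $m\to\infty$, uniformly on compact subsets of $[0,T]\times\R^d$.
\end{Theorem}

For this game, a Markov player in \cite{HS} may also choose to consult the state only along a sub-grid. That class lies between our Markov and full classes, so by Lemma \ref{value} it gives the same values.

\subsection{Random rules of priority}
We write $V_M^\pm(s,x;\Delta)$ for the values under the rule $q_k=p(t_{k-1},\cdot)$. The main result is the following.

\begin{Theorem}\label{main}
Let $p:[0,T]\times\R^d\to[0,1]$ be continuous, and $C^2$ in $x$ with $p_{xx}$ bounded on compact subsets of $[0,T]\times\R^d$. (This includes every continuous $p$ that depends on time only.) Then \eqref{pde} has a unique bounded continuous viscosity solution $v^p$. For all $K<\infty$ and $\varepsilon>0$ there is $\delta>0$ such that
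\[
V_M^+(s,x;\Delta)-\varepsilon\le v^p(s,x)\le V_M^-(s,x;\Delta)+\varepsilon
\]
whenever $s\in[0,T]$, $|x|\le K$ and $\|\Delta\|\le\delta$.
\end{Theorem}

\begin{Remark}\label{hyp}
For state-dependent $p$, the statement in \cite{HS} also requires $\sigma$ to be $C^2$ in $x$, which we do not need. In the arXiv version, $p_{xx}$ is missing from the list $p_x,\sigma_x,\sigma_{xx}$ of jointly continuous derivatives. It is evidently intended, since the proof there uses a bound on the second derivatives of $p\sigma\sigma^T$ that is uniform in $t$. Subsection \ref{example} shows that the conclusion is false without some such bound.
\end{Remark}

\section{Proofs}
Exchanging the players and replacing $(g,p,q)$ by $(-g,1-p,1-q)$ preserves all assumptions and changes the sign of the values. We therefore prove only one of each pair of symmetric statements.

\subsection{Backward induction on a fixed grid}
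Let $X^{r,x;u,v}$ solve \eqref{sde} from $(r,x)$ with constant actions $(u,v)$. We use two standard facts. First, linear growth gives
\begin{equation}\label{moment}
\E\Big[\sup_{r\le t'\le t}|X^{r,x;u,v}_{t'}-x|^2\Big]\le C(1+|x|^2)(t-r),
\end{equation}
with $C$ independent of $r,t,x,u,v$. Second, $X_t^{r,x;u,v}$ is continuous in probability as a function of $(x,u,v)$. (Stop two solutions when either leaves a large ball, which by \eqref{moment} has small probability, and apply Gronwall's lemma.)

Fix a grid and a rule. For $\phi\in C_b(\R^d)$, the function
\[
P_k\phi(x,u,v)\triangleq\E\big[\phi(X_{t_k}^{t_{k-1},x;u,v})\big]
\]
is bounded and continuous. As $U$ and $V$ are compact,
\[
S_k\phi\triangleq q_k\,(P_k\phi)^-+(1-q_k)\,(P_k\phi)^+
\]
again belongs to $C_b(\R^d)$. By \eqref{mono}, $S_k$ is monotone and commutes with the addition of constants. Define
\begin{equation}\label{rec}
w_n\triangleq g,\qquad w_{k-1}\triangleq S_kw_k,
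\end{equation}
so that $|w_k|\le\|g\|_\infty$.

\begin{Lemma}\label{value}
The four values in \eqref{values} are equal to $w_0(x)$.
\end{Lemma}

\begin{proof}
Fix $\varepsilon>0$ and a dense sequence in $V$. For each $k$, put $f=P_kw_k$. Let $\beta_k(y,u)$ and $c_k(y)$ be the first terms $v$ of the sequence satisfying, respectively,
\[
f(y,u,v)<f^-(y)+\varepsilon\qquad\text{and}\qquad\max_{u'}f(y,u',v)<f^+(y)+\varepsilon.
\]
By continuity these terms exist and are Borel functions of $(y,u)$ and $y$. They form a Markov strategy $\mathbf v$. Play it against any $\mathbf u\in\mathcal A$, and write $Y=X_{t_{k-1}}$. The triple $(Y,u_k,v_k)$ is independent of the increments of $W$ after $t_{k-1}$, and $\eta_k$ is independent of $Y$. Hence
\begin{align*}
\E[w_k(X_{t_k})]=\E[f(Y,u_k,v_k)]
&\le\E\big[1_{\{\eta_k\le q_k(Y)\}}f^-(Y)+1_{\{\eta_k>q_k(Y)\}}f^+(Y)\big]+\varepsilon\\
&=\E[w_{k-1}(X_{t_{k-1}})]+\varepsilon.
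\end{align*}
Summing over $k$ gives $J(\mathbf u,\mathbf v)\le w_0(x)+n\varepsilon$. Thus $V_M^+\le w_0(x)$, and by symmetry $V_M^-\ge w_0(x)$.
\end{proof}

\subsection{Passage to the limit for both rules of priority}
Let $p$ be as in Theorem \ref{main}. We consider rules of the form
\begin{equation}\label{form}
q_k=p(t_{k-1},\cdot)+\theta_k,\qquad\theta_k\in\R.
\end{equation}
The random rule has $\theta_k=0$, and a deterministic one has $\theta_k=\xi_k-p(t_{k-1})$. Put
\[
e_k\triangleq\sum_{i=1}^kh_i\theta_i,\qquad \rho(\Delta,q)\triangleq\|\Delta\|+\max_k|e_k|.
\]
For Theorem \ref{main} alone, one may read $\theta_k=e_k=0$ throughout.

Take any sequence of such rules $(\Delta^j,q^j)$, on intervals $[s_j,T]$, with $\rho(\Delta^j,q^j)\to0$. To make $0$ an interior time, extend $b,\sigma,p$ to $t\in[-1,0]$ by their values at $t=0$. Prolong $\Delta^j$ down to $-1$ with steps of length at most $1/j$, on which $\theta_k=0$. This does not affect the recursion on $[s_j,T]$, and $\rho$ still tends to $0$. Write $w^j(t_k,x)$ for the function $w_k(x)$ of the $j$-th rule, and define on $[-1,T]\times\R^d$
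\[
\overline w(t,x)\triangleq\limsup_{\substack{j\to\infty,\ t'\in\Delta^j\\(t',x')\to(t,x)}}w^j(t',x'),\qquad
\underline w(t,x)\triangleq\liminf_{\substack{j\to\infty,\ t'\in\Delta^j\\(t',x')\to(t,x)}}w^j(t',x').
\]
Both are bounded by $\|g\|_\infty$. The first is upper semicontinuous (USC), the second is lower semicontinuous (LSC), and $\underline w\le\overline w$.

For smooth $\psi$, we write $L[\psi]$ and $H^p[\psi]$ for $L$ and $H^p$ evaluated at $(z,M)=(\psi_x,\psi_{xx})$. Recall that a USC function $w$ is a viscosity sub-solution if $\psi_t+H^p[\psi]\ge0$ at every local maximum of $w-\psi$, for every smooth $\psi$. Super-solutions are defined symmetrically.

\begin{Proposition}\label{limit}
The function $\overline w$ is a sub-solution and $\underline w$ is a super-solution on $(-1,T)\times\R^d$. Moreover, $\overline w(T,\cdot)\le g\le\underline w(T,\cdot)$.
\end{Proposition}

\begin{proof}
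If $\psi$ is smooth and constant for large $|x|$, then $G\triangleq\psi_t+L[\psi]$ is a bounded, uniformly continuous function of $(t,x,u,v)$. It\^o's formula gives
\begin{equation}\label{ito}
P_k[\psi(t_k,\cdot)](y,u,v)=\psi(t_{k-1},y)+\E\int_{t_{k-1}}^{t_k}G(t,X_t^{t_{k-1},y;u,v},u,v)\,dt.
\end{equation}

\noindent{\bf 1. Interior sub-solution property.}
Let $\overline w-\psi$ have a local maximum, equal to $0$, at $(t^*,x^*)$ with $-1<t^*<T$. Replace $\psi$ by
\[
\nu\,\big(\psi+|t-t^*|^2+|x-x^*|^4\big)+(1-\nu)\big(\|g\|_\infty+1\big),
\]
where $0\le\nu\le1$ is smooth, has small support and equals $1$ near $(t^*,x^*)$. Then $\psi_t,\psi_x,\psi_{xx}$ are unchanged at $(t^*,x^*)$, and $\overline w<\psi$ at all other points. Let $G^\pm$ be the one-period values of $G(t^*,x^*,\cdot,\cdot)$, and put $p^*=p(t^*,x^*)$ and $\kappa=G^+-G^-$. We must show that
\[
p^*G^-+(1-p^*)G^+\ge0.
\]

On $\Delta^j\times\R^d$ consider
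\[
F_j(t_k,x)\triangleq w^j(t_k,x)-\psi(t_k,x)-\kappa e_k.
\]
Along a subsequence, $\sup F_j\ge-o(1)$ by the definition of $\overline w(t^*,x^*)$, while $F_j\le-1+o(1)$ off the support of $\nu$. So, for large $j$, $F_j$ attains its maximum $\mu_j$ on that support. At any limit point of the maximizers we have $\overline w\ge\psi$, so they converge to $(t^*,x^*)$. Since $t^*<T$, we may write them as $(t_{k-1},y)$, with $k$ and $y$ depending on $j$.

Apply $S_k$ to the inequality $w^j(t_k,\cdot)\le\psi(t_k,\cdot)+\kappa e_k+\mu_j$. By \eqref{rec},
\[
\psi(t_{k-1},y)+\kappa e_{k-1}+\mu_j=w^j(t_{k-1},y)\le S_k[\psi(t_k,\cdot)](y)+\kappa e_k+\mu_j.
\]
By \eqref{moment}, the last term of \eqref{ito} equals $h_k\big(G(t^*,x^*,u,v)+o(1)\big)$, uniformly in $(u,v)$. We use \eqref{mono}, divide by $h_k$ and insert $q_k(y)=p^*+\theta_k+o(1)$ to get
\[
0\le q_k(y)G^-+(1-q_k(y))G^++\kappa\theta_k+o(1)=p^*G^-+(1-p^*)G^++o(1).
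\]
The terms in $\theta_k$ have cancelled by the choice of $\kappa$. Now let $j\to\infty$.

\medskip
\noindent{\bf 2. The terminal condition.}
Let $\phi\ge g$ be a smooth function of $x$, constant outside a ball. By \eqref{ito}, $S_k\phi\le\phi+C_\phi h_k$, where $C_\phi=\sup|L[\phi]|$. Backward induction gives $w^j(t_k,\cdot)\le\phi+C_\phi(T-t_k)$, so $\overline w(T,\cdot)\le\phi$. The pointwise infimum of all such $\phi$ is $g$.
\end{proof}

\subsection{Comparison and conclusion}
We quote the following special case of \cite[Theorem 8.2]{CIL}, with time reversed.

\medskip
\noindent{\bf Comparison on a ball.} \emph{Let $O\subset\R^d$ be an open ball. Let $H(t,x,z,M)$ be continuous for $(t,x)\in[\tau,T]\times\overline O$, and nondecreasing in the symmetric matrix $M$. Assume that, for some constant $C$,
\begin{equation}\label{structure}
H(t,x,\lambda(x-y),M)-H(t,y,\lambda(x-y),N)\le C\lambda|x-y|^2
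\end{equation}
whenever $t\in[\tau,T]$, $x,y\in O$, $\lambda>0$ and
\begin{equation}\label{matrix}
M\zeta\cdot\zeta-N\zeta'\cdot\zeta'\le3\lambda|\zeta-\zeta'|^2\qquad\text{for all }\zeta,\zeta'\in\R^d.
\end{equation}
Let $w$ be USC and $w'$ be LSC on $(\tau,T]\times\overline O$, and let them be a sub- and a super-solution for $H$ on $(\tau,T)\times O$. If $w\le0\le w'$ on $(\tau,T]\times\partial O$ and $w(T,\cdot)\le g\le w'(T,\cdot)$, then $w\le w'$.}

\begin{Lemma}\label{comp}
Let $w$ be USC and $w'$ be LSC on $(\tau,T]\times\R^d$, both bounded. If they are a sub- and a super-solution for $H^p$ on $(\tau,T)\times\R^d$, and $w(T,\cdot)\le g\le w'(T,\cdot)$, then $w\le w'$.
\end{Lemma}

\begin{proof}
The Hamiltonian $H^p$ is continuous and nondecreasing in $M$. We check \eqref{structure} on $O=\{|x|<R\}$. Let $\pi$ stand for $p$ or $1-p$, and let $\Lambda$ bound $|p_{xx}|$ on $[\tau,T]\times\{|x|\le R+1\}$. For $x\in O$ and $0<r\le1$, Taylor's formula in the direction of $-\pi_x$ gives
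\[
0\le\pi-r|\pi_x|+\tfrac12\Lambda r^2.
\]
Taking $r=\sqrt\pi$, or $r\to0$ where $\pi=0$, we get $|\pi_x|\le(1+\Lambda/2)\sqrt\pi$. So the gradient of $\sqrt{\pi+\varepsilon}$ is bounded on $O$ independently of $t$ and $\varepsilon>0$, and $\sqrt\pi$ is Lipschitz there. Hence $\tilde b=\pi b$ and $\tilde\sigma=\sqrt\pi\,\sigma$ are Lipschitz in $x\in O$, uniformly in $(t,u,v)$.

These are the coefficients of $\pi L$. Fix $(t,u,v)$ and apply \eqref{matrix} to corresponding columns of $\tilde\sigma(x)$ and $\tilde\sigma(y)$. The left side of \eqref{structure}, with $\pi L$ in place of $H$, is then at most
\[
\lambda|x-y|\,|\tilde b(x)-\tilde b(y)|+\tfrac32\lambda|\tilde\sigma(x)-\tilde\sigma(y)|^2\le C\lambda|x-y|^2.
\]
By \eqref{mono}, $H^p=(pL)^-+((1-p)L)^+$ satisfies \eqref{structure}.

Next, let $\chi=e^{\gamma(T-t)}(1+|x|^2)$. For large $\gamma$, linear growth gives $|L[\chi]|\le\gamma\chi=-\chi_t$ for all $(u,v)$. By \eqref{mono} again, $w-\varepsilon\chi$ is a sub-solution and $w'+\varepsilon\chi$ is a super-solution. They have the required signs on the boundary of every sufficiently large ball. Therefore $w-\varepsilon\chi\le w'+\varepsilon\chi$ everywhere, and we let $\varepsilon\to0$.
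\end{proof}

\begin{proof}[Proof of Theorems \ref{det} and \ref{main}]
Proposition \ref{limit} and Lemma \ref{comp}, with $\tau=-1$, give $\overline w=\underline w$ for $t>-1$. The restriction $v^p$ of this function to $[0,T]\times\R^d$ is a bounded continuous viscosity solution of \eqref{pde}.\footnote{This includes one-sided tests at $t=0$. Suppose $v^p-\psi$ has a strict local maximum at $(0,x)$ relative to $t\ge0$. Then $v^p-\psi-\varepsilon/t$ has local maxima in $t>0$ that converge to $(0,x)$ as $\varepsilon\to0$. At these points $\psi_t+H^p[\psi]\ge\varepsilon/t^2>0$.} It is the only one, by Lemma \ref{comp} with $\tau=0$ and continuity at $t=0$. In particular, it does not depend on the sequence of rules.

We claim that, for all $K$ and $\varepsilon>0$, there is $\delta>0$ such that every rule \eqref{form} with $\rho(\Delta,q)\le\delta$ satisfies
\begin{equation}\label{uniform}
|V_M^\pm(s,x;\Delta,q)-v^p(s,x)|\le\varepsilon\qquad\text{for }|x|\le K.
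\end{equation}
Otherwise \eqref{uniform} fails along a sequence of rules with $\rho\to0$, at points $(s_j,x_j)$ converging to some $(s,x)$. By Lemma \ref{value}, the values there are $w^j(s_j,x_j)$. They tend to $v^p(s,x)$ because $\overline w=\underline w=v^p$, and so does $v^p(s_j,x_j)$. This is a contradiction.

For the random rule $\rho=\|\Delta\|$, and Theorem \ref{main} follows.

For marks satisfying \eqref{density}, let $\omega$ be the modulus of continuity of $p$. Each complete block $(r_{i-1},r_i]$ contributes at most $(r_i-r_{i-1})(\varepsilon+\omega(\varepsilon))$ to $|e_k|$. The one incomplete block contributes at most $\varepsilon$, because $|\theta_k|\le1$. Also $\|\Delta\|\le\varepsilon$. Hence $\rho\le2\varepsilon+T(\varepsilon+\omega(\varepsilon))$ for every $s$, and Theorem \ref{det} follows from \eqref{uniform}.
\end{proof}

\subsection{The bound on $p_{xx}$ cannot be dropped}\label{example}
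This example justifies Remark \ref{hyp} and is not used in the proofs above. Take $d=d'=4$, $T=\frac12$, $U=V=\{0,1\}$, $b=0$ and $\sigma=\sqrt2\,|u-v|\,I$. Then $H^-=\min(0,\Tr M)$ and $H^+=\max(0,\Tr M)$. Let
\[
p(t,x)=1-\frac{6t^3|x|^2}{t^4+|x|^2}\quad(t>0),\qquad p(0,\cdot)=1.
\]
This $p$ is continuous, takes values in $[0,1]$ and is smooth in $x$ for every $t$. Since $|p_x|\le6t$, its gradient is jointly continuous.

For $t>0$ and $x\ne0$, the function $\varphi=-t^3/|x|-3(T-t)$ has $\Tr\varphi_{xx}=t^3/|x|^3$, so
\[
\varphi_t+H^p[\varphi]=3-\frac{3t^2}{|x|}+\frac{6t^6}{|x|(t^4+|x|^2)}\ge0.
\]
Indeed, the negative term is dominated by the first term if $|x|\ge t^2$, and by the last if $|x|\le t^2$. Thus $\max(\varphi,-2)$, set equal to $-2$ at $x=0$, is a bounded continuous sub-solution for $t>0$. Let $g$ be its value at time $T$.

Lemma \ref{comp} applies for every $\tau>0$, so any bounded continuous solution $w$ of \eqref{pde} satisfies $w\ge\varphi$ for $t>0$. On $|x|=t^2$ we have $\varphi=2t-\frac32$, whence $w(0,0)\ge-\frac32$. However, $p(t,0)=1$. Starting from the origin, player $v$ can therefore copy every action of $u$ and keep the state there. Thus $V_M^\pm(0,0;\Delta)\le g(0)=-2$ for every grid, and the values do not converge to a continuous solution.

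\end{document}
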